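\documentclass[leqno,10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=24 true cm,totalwidth=17 true cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\sg{\sigma}\def\De{\Delta}\def\p{\partial}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\g{\mathfrak g}\def\fc{\mathfrak c}\def\fn{\mathfrak n}
\def\U{\mathcal U}\def\cS{\mathcal S}\def\cO{\mathcal O}\def\cR{\mathcal R}
\def\Kb{\overline K}\def\eps{\varepsilon}

\title{Descent for difference equations with several derivations\\
Obstructions, and the case of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

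\begin{abstract}
Di Vizio and Hardouin proved that, for one derivation, the parameterized Galois theory of
linear difference equations descends to an algebraically closed field of constants. This
fails for several derivations, and we ask which systems descend. Over any base field, a
system descends if the linearized equations of its Galois group have no compatibility
conditions. For two derivations, the whole obstruction lies in a finite-dimensional
quotient of the Lie algebra. We then decide when all systems over a curve descend. Over
$K(x)$ we allow any field $K$ and any number of derivations: $q$-difference systems always
descend, also with respect to $q$, while for the shift the obstruction is logarithmic. Over
an elliptic curve, with two derivations, it is given by elliptic integrals.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

Let $F$ be a field with an automorphism $\sg$ and a set $\De$ of $n$ derivations, all
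commuting, and let $K=F^\sg$. Assuming $K$ differentially closed, Hardouin and Singer
\cite{HS} attach to a system $\sg(Y)=AY$ a linear differential algebraic group, its Galois
$\De$-group. Di Vizio and Hardouin \cite[\S1.2]{DVH} showed that for $n=1$ an algebraically
closed $K$ suffices: the system has a $\sg$-simple $\De$-Picard-Vessiot ring with constants
$K$, and the group is defined over $K$. When such a ring exists, we say that the system
\emph{descends}. Wibmer \cite{Wib} extended their theorem to difference-differential
systems, still for $n=1$.

For $n\ge2$, the closest published results concern differential systems and put strong
hypotheses on $K$. Gillet, Gorchinskiy and Ovchinnikov \cite{GGO} take $K$ existentially
closed in $F$ as a $\De$-field. Le\'on S\'anchez and Nagloo \cite{LSN} take $K$
differentially closed for $n-1$ of the derivations. Neither hypothesis holds for
$K=\overline{\C(t)}$, $F=K(x)$ and $\De=\{\p_x,\p_t\}$, and there the equation
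$y(x+1)=ty(x)$ does not descend. Indeed, if $y$ is an invertible solution in a ring with
constants $K$, then $\p_xy/y$ and $\p_ty/y-x/t$ lie in $K$, and the first of them is a
primitive of $1/t$.

In the first part of the paper, the base field is arbitrary and $K$ is any algebraically
closed field. We prove that:
\begin{itemize}
\item for any $n$, a system descends if the differential module defining the Lie algebra of
its Galois $\De$-group has projective dimension at most one (Theorem~\ref{thm:pd}). This is
automatic for $n=1$, which is the theorem of \cite{DVH}. In the example above the dimension
is two;
\item for $n=2$, a system descends if and only if a curvature can be made to vanish in a
finite-dimensional Lie algebra (Theorem~\ref{thm:two}).
\end{itemize}
In the second part we fix a function field of one variable and decide whether all systems
over it descend:
\begin{itemize}
\item $q$-difference systems always descend, for \emph{any} $n$ and \emph{any} field $K$
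(Theorem~\ref{thm:q}). In particular, the Galois group with respect to $x$ and $q$
introduced in \cite[\S2.2]{DVH}, for which no general descent was expected there, is
defined over the field of coefficients of the system (Corollary~\ref{cor:q});
\item for the shift, again for any $n$ and any $K$, they all descend if and only if
$dx\wedge d\lambda/\lambda$ is exact for every $\lambda\in\Kb^*$ (Theorem~\ref{thm:shift});
\item for a translation of an elliptic curve, $n=2$ and $K$ algebraically closed, they all
descend if and only if certain explicit $2$-forms are exact (Theorem~\ref{thm:ell}).
\end{itemize}
For two derivations and algebraically closed constants, this settles the question for every
curve with an automorphism of infinite order. For $n\ge3$ the elliptic criterion is
necessary, but we do not know whether it is sufficient.

Several of the tools are borrowed. Adding one derivation at a time is the strategy of
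\cite{LSN}; here each step is a linear problem, solved along a generic flag as in the
theory of involutive systems \cite{Mal}. Curvature obstructions to integrability appear in
\cite{GO}. The rings of formal solutions in \S2 are variants of the universal rings of
\cite{vdPS,vdPR}. Forward and backward lattices along an orbit are used in \cite{vH}, and
the Taylor morphism in \cite{Ume}.

\subsection*{Vocabulary of difference-differential algebra}

All fields have characteristic zero. A \emph{$(\sg,\De)$-ring} carries an automorphism
$\sg$ and derivations $\De=\{\p_1,\dots,\p_n\}$, all commuting. The $\p_i$ need not be
independent on $K$; for instance $d/dx$ vanishes on $K$. A ring is \emph{$\sg$-simple} if it
has no nonzero proper $\sg$-ideal. Its \emph{constants} are its $\sg$-invariants.

A \emph{$1$-form} over a $\De$-ring is an $n$-tuple $b$ of its elements. We put
$df=(\p_if)$, $db=(\p_ib_j-\p_jb_i)$ and $b\wedge c=(b_ic_j-b_jc_i)$, and use the words
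\emph{closed} and \emph{exact} accordingly. The ring $K[\De]$ of linear differential
operators is a Noetherian domain of finite global dimension, and its finitely generated
projective modules are stably free \cite{MR}.

For $A\in GL_\nu(F)$, put $A_0=A$. Let $A_{k+1}$ be the block matrix with $n+1$ diagonal
blocks $A_k$, first column $(A_k,\p_1A_k,\dots,\p_nA_k)$, and zeros elsewhere. These are the
\emph{prolongations} of $A$. Suppose $U_k$ is a fundamental matrix for $A_k$, and $D_i$ is a
derivation extending $\p_i$ and commuting with $\sg$. The same recipe, applied to $U_k$ and
the $D_i$, gives a fundamental matrix $U_{k+1}$ for $A_{k+1}$.

\section{Descent over an arbitrary base field}

\subsection{Simple $\sg$-rings}

\begin{defn}
The system $\sg(Y)=AY$ \emph{descends} if there is a $\sg$-simple $(\sg,\De)$-extension
$\cR$ of $F$ with $\cR^\sg=K$, generated as a $\De$-ring by a fundamental matrix and its
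inverse.
\end{defn}

In that case $(\cR\otimes_F\cR)^\sg$ is a $\De$-Hopf algebra over $K$. Extending the
constants to a $\De$-closure of $K$ turns $\cR$ into the Picard-Vessiot ring of \cite{HS}.
Thus the Galois $\De$-group is defined over $K$, as in \cite[\S1.2]{DVH}.

The following lemma is standard (see \cite{AM}).

\begin{lemma}\label{lem:simple}
Let $\U\supset F$ be a $\sg$-simple ring with $\U^\sg=K$.
\begin{enumerate}
\item If $V$ is a $K$-vector space with trivial action of $\sg$, every $\sg$-stable
submodule of $\U\otimes_KV$ is spanned by its invariants.
\item An $F$-subalgebra $R$ of $\U$ generated by fundamental matrices and their inverses is
$\sg$-simple.
\item If $\U$ is a $(\sg,\De)$-extension of $F$, every system with a fundamental matrix over
$\U$ descends.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows by considering elements with the fewest terms in a basis of $V$.
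It implies that subquotients of a $\sg$-module trivialized by $R$ are trivialized by $R$.
Now $R$ is a union of such modules. So a nonzero $\sg$-ideal contains the entries of a
nonzero solution $v$ of a system with a fundamental matrix $U$ over $R$. Then $U^{-1}v$ is a
nonzero constant vector with entries in the ideal, which proves 2. For 3, apply 2 to the
matrices $U_k$.
\end{proof}

\subsection{Lifting the derivations}\label{sec:lift}

\emph{Until the end of \S1, the field $K$ is algebraically closed.}

\medskip
Let $R=\bigcup R_k$ be the classical Picard-Vessiot ring of the family $(A_k)$, where $R_k$
is that of $A_k$ \cite[Ch.~1]{vdPS}. It is $\sg$-simple, has constants $K$, and is unique up
to isomorphism. It is a torsor under $G=\varprojlim G_k$, and the kernel of $G\to G_0$ is
pro-unipotent. The Lie algebra $\g$ of $G$ consists of the $F$-derivations of $R$ commuting
with $\sg$. A \emph{lift} of $\p_i$ is a derivation of $R$ that extends $\p_i$ and commutes
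with $\sg$. The difference of two lifts of $\p_i$, and the bracket of any two lifts, lie in
$\g$.

\begin{lemma}\label{lem:lift}
Every $\p_i$ has a lift. The system descends if and only if $\p_1,\dots,\p_n$ have pairwise
commuting lifts.
\end{lemma}

\begin{proof}
Apply the theorem of \cite{DVH} to $A_k$ and the single derivation $\p_i$. The resulting
ring is a classical Picard-Vessiot ring for systems trivialized by $R$, so it embeds in $R$.
Hence the derivations $R_k\to R$ extending $\p_i$ and commuting with $\sg$ form a nonempty
finite-dimensional affine space over $K$. An inverse limit of such spaces is nonempty.

Commuting lifts give descent by Lemma~\ref{lem:simple}. Conversely, a ring $\cR$ as in the
definition is a Picard-Vessiot ring of $(A_k)$, hence is isomorphic to $R$.
\end{proof}

Let $d_F:R\to\Omega$ be the universal $F$-derivation. The lifts and $\g$ act on $\Omega$ by
$D(d_Fr)=d_F(Dr)$ and the Leibniz rule. Let $\fc_k$ be the $K$-span of the entries of the
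$\sg$-invariant matrix $U_k^{-1}d_FU_k$, and let $\fc=\bigcup\fc_k$. Then
$\Omega=R\otimes_K\fc$ and $\g=\mathrm{Hom}_K(\fc,K)$. For a lift $D$ of $\p$, we have
\begin{equation}\label{eq:pair}
\langle[D,Z],\omega\rangle=\p\langle Z,\omega\rangle-\langle Z,D\omega\rangle
\qquad(Z\in\g,\ \omega\in\fc).
\end{equation}
Each $\fc_k$ is finite-dimensional and stable under $\g$. The nonzero off-diagonal blocks of
$U_{k+1}^{-1}d_FU_{k+1}$ are among the $D_i(U_k^{-1}d_FU_k)$, so
$\fc_{k+1}=\fc_k+\sum_iD_i\fc_k$. Therefore $\mathrm{gr}\,\fc$ is a finitely generated
graded module over $K[\xi_1,\dots,\xi_n]$, where $\xi_i$ acts as any lift of $\p_i$. We call
a subspace of $\fc$ \emph{stable} if it is preserved by $\g$ and by all lifts.

Descent is unaffected if $\De$ is replaced by another basis of $\Q\De$.

\begin{lemma}\label{lem:flag}
Let $p\in F[\De]$ be nonzero. After such a change of basis:
\begin{enumerate}
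\item $p$ is monic in $\p_n$, up to a factor in $F^*$;
\item for $j<n$ and any commuting lifts $D_1,\dots,D_j$, the $K[D_1,\dots,D_j]$-module $\fc$
is the direct sum of a finitely generated module and a free module.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the graded modules $\mathrm{gr}\,\fc$ and $F[\xi]/(\text{symbol of }p)$. Choose
independent rational linear forms $\xi_1,\xi_2,\dots$ successively, so that $\xi_i$ is
injective in large degrees on both modules modulo $\xi_1,\dots,\xi_{i-1}$. This only
requires avoiding finitely many associated primes, none of which contains all the rational
linear forms. The second module is then finite-dimensional modulo $\xi_1,\dots,\xi_{n-1}$,
which gives 1.

By the same choice, the Koszul homology $H_1(\xi_1,\dots,\xi_j;\mathrm{gr}\,\fc)$ is
finite-dimensional. So a minimal graded presentation of $\mathrm{gr}\,\fc$ over
$K[\xi_1,\dots,\xi_j]$ has finitely many relations. It lifts to a presentation of $\fc$
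with finitely many relations. These involve finitely many generators, and the other
generators span a free summand.
\end{proof}

\begin{prop}\label{prop:ind}
Let $\fc'\subset\fc$ be a stable subspace, with orthogonal $\fn\subset\g$. Suppose that:
\begin{enumerate}
\item $\p_1,\dots,\p_n$ have lifts whose brackets lie in $\fn$;
\item for $j<n$ and any commuting lifts $D_1,\dots,D_j$, the module $\fc/\fc'$ is projective
over $K[D_1,\dots,D_j]$.
\end{enumerate}
Then the system descends.
\end{prop}

\begin{proof}
By \eqref{eq:pair}, $\fn$ is preserved by brackets with $\g$ and with lifts. So condition 1
persists when the lifts are changed by elements of $\fn$. Suppose that $D_1,\dots,D_j$
already commute, and put $Z_i=[D_i,D_{j+1}]\in\fn$ for $i\le j$. The Jacobi identity gives
$[D_i,Z_k]=[D_k,Z_i]$. Thus $(Z_i)$ is a $1$-cocycle of the de Rham complex of
$\fn=\mathrm{Hom}_K(\fc/\fc',K)$ for $D_1,\dots,D_j$. By \eqref{eq:pair}, this complex
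computes $\mathrm{Ext}^*_{K[D_1,\dots,D_j]}(\fc/\fc',K)$, which vanishes in degree one.
Hence $Z_i=[D_i,Z]$ for some $Z\in\fn$, and $D_{j+1}-Z$ commutes with $D_1,\dots,D_j$. We
conclude by induction and Lemma~\ref{lem:lift}.
\end{proof}

\subsection{Two criteria for descent}

Let $N=\Omega^G$. It is the $F$-span of the entries of the matrices $(d_FU_k)U_k^{-1}$, and
$\Omega=R\otimes_FN$. Since $\g$ kills $N$, all lifts of $\p_i$ act alike on it. So $N$ is
an $F[\De]$-module, generated by the entries of $(d_FU_0)U_0^{-1}$. It is defined whether or
not the system descends.

\begin{thm}\label{thm:pd}
If $N$ has projective dimension at most one over $F[\De]$, the system descends.
\end{thm}

\begin{rmk}
Over a $\De$-closed field of constants, $\fc$ is the module of linear differential functions
on the Lie algebra of the Galois $\De$-group. The modules $N$ and $\fc$ become isomorphic
over a $\De$-field extension, so they have the same projective dimension. The hypothesis
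thus says that this Lie algebra can be presented by linear equations without compatibility
conditions. This is always so for $n=1$. For any $n$, it holds for Zariski closed groups,
for their subgroups of constants for one derivation, for subgroups of $\mathbb G_a$ defined
by one equation, and for extensions of such groups.
\end{rmk}

\begin{proof}
Put $\mathcal D=F[\De]$. There is an exact sequence
$0\to\mathcal D^r\to\mathcal D^s\to N\to0$, whose first map is right multiplication by a
matrix $J$. This matrix has a right inverse over the skew field of fractions of
$\mathcal D$. Clearing denominators gives $JJ'=pI_r$, with $J'$ over $\mathcal D$ and
$p\ne0$. Apply Lemma~\ref{lem:flag} to $p$. Division by $p$ shows that right multiplication
by $p$ is split injective over $F[\p_1,\dots,\p_{n-1}]$. The same then holds for $J$. Hence
$N$ is projective over $F[\p_1,\dots,\p_j]$ for every $j<n$.

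Let $D_1,\dots,D_j$ be commuting lifts, and put $\mathcal D_j=K[D_1,\dots,D_j]$. They act on
the fraction field $L$ of an irreducible component of $R$. The module
$L\otimes_K\fc=L\otimes_FN$ is projective over $L[D_1,\dots,D_j]$. Write $\fc$ as the sum of
a finitely generated module $M$ and a free one. By faithfully flat base change,
$\mathrm{Ext}^i_{\mathcal D_j}(M,\mathcal D_j)=0$ for $i\ge1$. As $\mathcal D_j$ has finite
global dimension, $M$ is projective. Proposition~\ref{prop:ind} applies with $\fc'=0$.
\end{proof}

\begin{thm}\label{thm:two}
Let $n=2$. Then $\fc$ has a largest finite-dimensional stable subspace $\fc^f$. The system
descends if and only if $\p_1$ and $\p_2$ have lifts whose bracket is orthogonal to $\fc^f$.
\end{thm}

\begin{proof}
Choose the basis as in Lemma~\ref{lem:flag}, and let $D_1$ be any lift of $\p_1$. The ring
$K[D_1]$ is a principal ideal domain. So the torsion submodule $V$ of $\fc$ is
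finite-dimensional, and $\fc/V$ is free. Clearly $V$ contains every finite-dimensional
stable subspace. We show that it is stable.

The $\g$-module generated by $V$ lies in some $\fc_k$. It is preserved by $D_1$, because
$D_1Z=ZD_1+[D_1,Z]$. Hence it equals $V$. For a lift $D_2$, the finite-dimensional space
$V+D_2V$ is preserved by $D_1$, because $[D_1,D_2]\in\g$. Hence it also equals $V$. Thus
$V=\fc^f$. The criterion follows from Proposition~\ref{prop:ind} and Lemma~\ref{lem:lift}.
\end{proof}

\section{Descent over the projective line}

\emph{In this section, $K$ is an arbitrary $\De$-field and $n$ is arbitrary. We put
$\Gamma=\mathrm{Gal}(\Kb/K)$.}

\subsection{Rings of formal solutions}

\begin{lemma}\label{lem:gal}
Let $\U$ be a $(\sg,\De)$-extension of $\Kb\otimes_KF$ with the following properties.
\begin{enumerate}
\item $\U=\bigoplus_g\Psi u_g$ is graded by an abelian group, over a $\sg$-field $\Psi$ with
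constants $\Kb$. The $u_g$ are units and $\sg(u_g)=m_gu_g$. For $g\ne1$, the element
$m_g\in\Psi^*$ is not of the form $\sg(f)/f$ with $f\in\Psi^*$.
\item The action of $\Gamma$ extends to $\U$, has open stabilizers, and commutes with $\sg$
and $\De$.
\end{enumerate}
Then every system over $F$ with a fundamental matrix over $\U$ descends.
\end{lemma}

\begin{proof}
By 1, the constants of $\U$ are $\Kb$. In a nonzero $\sg$-ideal, take a nonzero element $r$
with the fewest terms, normalized so that one term is $1$. Then $\sg(r)-r$ has fewer terms,
so $r$ is constant. Hence $\U$ is $\sg$-simple.

By Galois descent, $\U=\Kb\otimes_K\U^\Gamma$. So $\U^\Gamma$ is $\sg$-simple with constants
$K$. The solution space of the system has a $\Gamma$-invariant basis, and
Lemma~\ref{lem:simple} applies to $\U^\Gamma$.
\end{proof}

We use the formal classification in the following form. Let $z=x$ for the $q$-dilation and
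$z=1/x$ for the shift. \emph{Every system over $K((z))$ is equivalent to a triangular one
over $K'((z^{1/m}))$, for some finite extension $K'/K$ and some $m$.} For the first case,
see \cite[Proposition~1.3 and Remarks~1.4]{vdPR}. For the second, see \cite{Pra} and
\cite[\S6.1]{vdPS}; the proof by Newton polygons and Hensel's lemma requires only finitely
many algebraic extensions of the coefficients. We write $\Phi$ for the union of the fields
$K'((z^{1/m}))$.

\subsection{$q$-difference equations and $q$-dependency}

Let $q\in K^*$ not be a root of unity, and let $b$ be a closed $1$-form over $K$. We make
$K(x,\ell)$ a $(\sg,\De)$-field by
\[
\sg(x)=qx,\qquad \sg(\ell)=\ell+1,\qquad d\ell=0,\qquad \frac{dx}x=b+\ell\,\frac{dq}q .
\]
If $dq=0$, then $K(x)$ is a $(\sg,\De)$-subfield. Every set of commuting derivations of
$K(x)$ that commute with $\sg$ arises in this way. The element $\ell$ is needed only to
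differentiate with respect to $q$, as in \cite[\S2.1]{DVH}.

\begin{thm}\label{thm:q}
Every system with coefficients in $K(x)$ descends over $K(x,\ell)$. If $dq=0$, it descends
over $K(x)$.
\end{thm}

\begin{proof}
Fix compatible rational powers of $q$. For $c\in\Kb^*$ and $s\in\Q$, consider the sequences
\[
\ell=(k),\qquad e_c=(c^k),\qquad \theta^s=(q^{sk(k-1)/2})\qquad(k\in\Z).
\]
Let $\cS$ be the $\Kb$-algebra they generate, with $\sg$ the shift, and put $x^r=e_{q^r}$.
Then $\sg(e_c)=ce_c$ and $\sg(\theta^s)=x^s\theta^s$.

The monomials $\ell^je_c\theta^s$ are linearly independent. Indeed, take a formal relation
$\sum f_s\theta^s$ with the fewest exponents $s$, one of which we may take to be $0$. Some
nonzero polynomial in $\sg$ kills $f_0$. None kills $f_s\theta^s$ for $s\ne0$, since $\sg$
multiplies the indices $c$ by $q^s$. By minimality only $s=0$ occurs, and that case is
classical.

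The group $\Gamma$ and the derivations act on sequences term by term, and they commute with
$\sg$. They preserve $\cS$: a conjugate of $\theta^s$ is $\theta^s$ times a periodic
sequence, and periodic sequences are combinations of the $e_c$ with $c$ a root of unity.
Call these derivations $\p_i^0$.

Choose a homomorphism $\rho:K^*\to\Q$ with $\rho(q)=1$. Extend it to $\Kb^*$ by
$\rho(c)=\rho(N_{K(c)/K}c)/[K(c):K]$. This extension is a $\Gamma$-invariant homomorphism,
and it kills the roots of unity. Define a $\Kb[\ell]$-derivation $\delta$ of $\cS$ by
\[
\delta(e_c\theta^s)=(\rho(c)+s\ell)\,e_c\theta^s .
\]
It commutes with $\sg$, because $\rho(cq^s)=\rho(c)+s$. It also commutes with $\Gamma$ and
with the $\p_i^0$. Since $b$ is closed, the derivations $\p_i=\p_i^0+b_i\delta$ commute with
each other. They satisfy $d\ell=0$ and $dx/x=b+\ell\,dq/q$.

Let $\Phi_0=\Kb\otimes_KK((x))$. The derivations act termwise on series, so $\Phi_0(\ell)$
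is a $(\sg,\De)$-field. Put
\[
\U=\Phi_0(\ell)\otimes_{\Kb[x^{\pm1},\ell]}\cS .
\]
It satisfies condition 2 of Lemma~\ref{lem:gal}. It contains $\Psi=\Phi(\ell)$, over which
it is graded by $(\Kb^*/q^\Q)\times\Q$, with $m_g=cx^s$. Expand $f\in\Psi^*$ in powers of
$x$ with coefficients in $\Kb(\ell)$. One sees that $\Psi^\sg=\Kb$, and that
$\sg(f)/f=cx^s$ forces $s=0$ and $c\in q^\Q$. This is condition 1.

Finally, the system is equivalent over $\Phi$ to a triangular one. Its diagonal entries can
be taken of the form $cx^s$, and then have the invertible solutions $e_c\theta^s$. It
remains to see that $\sg-1$ is surjective on each $\Phi[\ell]e_c\theta^s$. For $s\ne0$, one
of the series $-\sum_{k\ge0}\sg^k$ and $\sum_{k<0}\sg^k$ converges $x$-adically. For $s=0$,
one solves for each power of $x$ separately, which raises the degree in $\ell$ by at most
one.
\end{proof}

We recall the setting of \cite[\S2]{DVH}. There $C$ is a complete algebraically closed
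extension of $k(q)$, $C_E$ is the field of elliptic functions, and $\ell_q$ is the
logarithmic derivative of the Jacobi theta function. The derivations are $\delta_x=x\,d/dx$,
$\delta_q=q\,d/dq$ and $\p_2=\ell_q\delta_x+\delta_q$. The base field is
$\widetilde C_E(x,\ell_q)$, where $\widetilde C_E$ is a differential closure of $C_E$. It
carries $\De=\{h\delta_x,\p_2\}$, for a certain $h\in\widetilde C_E^*$.

\begin{cor}\label{cor:q}
Let $K\ni q$ be a subfield of $C$ stable under $\delta_q$, for instance $k(q)$, and let
$A\in GL_\nu(K(x))$. After a change of basis of $\widetilde C_E\De$, the Galois $\De$-group
of $A$ is defined over $K$.
\end{cor}

\begin{proof}
The equations $\delta_x\kappa=\delta_x\ell_q$ and $\p_2\kappa=\p_2\ell_q$ have coefficients
in $C_E$. They have the solution $\ell_q$ in an extension of $\widetilde C_E$, hence a
solution $\kappa$ in $\widetilde C_E$. Put $\ell=\ell_q-\kappa$ and
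$D=\p_2-\kappa\delta_x=\delta_q+\ell\delta_x$. Then $\delta_x$ and $D$ commute, kill $\ell$,
and span $\widetilde C_E\De$. They make $K(x,\ell)$ the field of Theorem~\ref{thm:q}, with
$b=(1,0)$. The field $\widetilde C_E(x,\ell_q)$ is obtained from it by extension of
constants.
\end{proof}

\subsection{Finite difference equations}

Let $F=K(x)$ and $\sg(x)=x+1$, with any commuting derivations that commute with $\sg$. Then
$a=dx$ is a closed $1$-form over $K$.

\begin{thm}\label{thm:shift}
All systems over $F$ descend if and only if, for every $\lambda\in\Kb^*$, the form
$a\wedge d\lambda/\lambda$ is exact over $\Kb$.
\end{thm}

\begin{exa}
Let $\De$ consist of $d/dx$ and of derivations that kill $x$. The condition says that $\Kb$
is closed under logarithms: each $d\lambda/\lambda$ is exact.
\end{exa}

\begin{proof}
Let $A$ be the matrix of multiplication by $\lambda$ on $K(\lambda)$, and suppose that it
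descends, with ring $\cR$. Then $\Kb\otimes_K\cR$ is $\sg$-simple with constants $\Kb$. It
contains a nonzero, hence invertible, solution of $\sg(y)=\lambda y$. The form
$c=dy/y-x\,d\lambda/\lambda$ is $\sg$-invariant, and
\begin{equation}\label{eq:c}
dc=-a\wedge d\lambda/\lambda .
\end{equation}

Conversely, suppose that \eqref{eq:c} is always solvable. The pairs
$(\lambda,c)$, with $\lambda\in\Kb^*\otimes\Q$ and $c$ satisfying \eqref{eq:c}, form a
discrete $\Q[\Gamma]$-module that surjects onto $\Kb^*\otimes\Q$. Such modules are
semisimple. So there is a $\Gamma$-equivariant homomorphism $\lambda\mapsto c(\lambda)$
satisfying \eqref{eq:c}.

Let $\Psi=\Phi(l)$, where $l$ stands for $\log x$, so that $\sg(l)=l+\log(1+1/x)$ and
$dl=a/x$. As $\log(1+1/x)\notin(\sg-1)\Phi$, we have $\Psi^\sg=\Kb$. Consider the additive
group
\[
\mathcal E=\Q\,(xl-x)\ \oplus\bigoplus_{r\in\Q,\ 0<r<1}\Kb x^r\ \oplus\ \Kb\,l .
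\]
Let $\U$ be generated over $\Psi$ by multiplicative symbols $\lambda^x$ and $e^\eta$, for
$\lambda\in\Kb^*$ and $\eta\in\mathcal E$, with $e^{rl}=x^r$ for $r\in\Q$. We have
$\sg\eta-\eta=sl+\eta'$, where $s\in\Q$ and $\eta'\in\Phi$ vanishes at infinity. Put
\[
\sg(\lambda^x)=\lambda\cdot\lambda^x,\quad \sg(e^\eta)=x^s\exp(\eta')\,e^\eta,\quad
d(\lambda^x)=\Big(x\frac{d\lambda}\lambda+c(\lambda)\Big)\lambda^x,\quad
d(e^\eta)=e^\eta\,d\eta .
\]
The derivations commute with $\sg$, and with each other by \eqref{eq:c}. The group $\Gamma$
acts on coefficients and symbols, and it commutes with all these operators.

The elements $\sg(f)/f$ of $\Phi^*$ are exactly those of the form $1+r/x+o(1/x)$ with
$r\in\Q$. Comparing leading terms, one finds that the multipliers $m_g$ of the symbols
$u_g=\lambda^xe^\eta$, for $g\in\Kb^*\times\mathcal E/\Q l$, represent each class of
$\Phi^*$ modulo these elements exactly once. Taking leading coefficients in $l$ gives
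condition 1 of Lemma~\ref{lem:gal}. Moreover, every equation of rank one over $\Phi$ has an
invertible solution in some $\Phi u_g$.

By the formal classification, it remains to see that $\sg-1$ is surjective on each
$\Phi[l]u_g$. The operator $m_g\sg-1$ sends $x^r$ to a series with leading term a nonzero
multiple of $x^{r+t}$, where $t$ depends only on $g$. The only exception is $g=1$, $r=0$,
and then $(\sg-1)l$ supplies the missing term $1/x$. One solves term by term, by induction
on the degree in $l$.
\end{proof}

\section{Descent over an elliptic curve}

\emph{In this section, $K$ is algebraically closed, $F=K(E)$ for an elliptic curve $E$ with
origin $O$, and $\sg f(z)=f(z+P)$ for a point $P$ of infinite order.}

\subsection{The obstruction}

A derivation commuting with $\sg$ preserves every local ring $\cO_\alpha$ of $E$, since the
exceptional points would form a finite union of orbits. So its Kodaira--Spencer class
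vanishes, and $E$ is defined over the $\De$-constants. Take a Weierstrass equation over that
field, with coordinates $\wp,\wp'$. Then $d\wp=\wp'a$ for a closed $1$-form $a$ over $K$,
and commutation with $\sg$ means that the coordinates of $P$ are $\De$-constants.

For $Q\in E(K)$, let $dQ$ be the pull-back by $Q$ of the invariant differential
$d\wp/\wp'$. For $Q\ne O$, put $h_Q=\frac12(\wp'-\wp'(Q))/(\wp-\wp(Q))$. This function has
simple poles at $-Q$ and $O$, with residues $1$ and $-1$. The addition theorem for the
Weierstrass zeta function gives
\begin{equation}\label{eq:h}
dh_Q=\wp\,a+\wp(Q)\,dQ-\wp(z+Q)(a+dQ).
\end{equation}
For $Q=O$ we read $h_Q$ and $\wp(Q)\,dQ$ as $0$.

Say that $f\in F^*$ \emph{belongs to $Q$} if its divisor is $(O)+(-P-Q)-(-P)-(-Q)$. Then
\[
\varpi_f=\frac{df}f-(\sg h_Q-h_Q)(a+dQ)-h_P\,dQ
\]
has at most simple poles, and its residues cancel. So it is a $1$-form over $K$. It is
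closed by \eqref{eq:h}.

\begin{thm}\label{thm:ell}
Let $n=2$. All systems over $F$ descend if and only if the following condition holds.

$(\star)$ For every finite family of functions $f_j$ belonging to points $Q_j$, there are
closed $1$-forms $\kappa_1,\kappa_2$ over $K$ such that all the forms
\[
\big(\kappa_1-\wp(Q_j)\,a\big)\wedge dQ_j+\kappa_2\wedge\varpi_{f_j}
\]
are exact over $K$.

Condition $(\star)$ is necessary for every $n$.
\end{thm}

\begin{exa}
Let $E$ and $P$ be defined over $\C$, let $K=\overline{\C(t)}$, and let $\De$ consist of the
invariant vector field and $\p_t$. Take $f_1=t$, which belongs to $O$, and $f_2$ belonging to
a point with $\wp(Q_2)=t$. The first components $k_1,k_2$ of $\kappa_1,\kappa_2$ lie in
$\C$. Condition $(\star)$ forces $k_2=0$. It then asks that the elliptic integral
$\int(k_1-t)\,dt/\wp'(Q_2)$ be algebraic, which never happens. So descent fails over this
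field.
\end{exa}

We call a system \emph{regular} if its $\sg$-module is the generic fiber of a vector bundle
on $E$ that is preserved by $\sg^{\pm1}$.

\begin{prop}\label{prop:reg}
For any $n$, if all systems descend then $(\star)$ holds. If $(\star)$ holds, all regular
systems descend.
\end{prop}

\begin{proof}
Consider the equations
\begin{equation}\label{eq:basic}
\sg(\ell)=\ell+1,\qquad \sg(\zeta)=\zeta+h_P,\qquad \sg(y_j)=f_jy_j ,
\end{equation}
with $y_j$ invertible. Derivations extending $\De$ commute with $\sg$ on these elements
exactly when
\begin{equation}\label{eq:ext}
d\ell=\kappa_2,\qquad d\zeta=\kappa_1-\wp a,\qquad
\frac{dy_j}{y_j}=h_{Q_j}(a+dQ_j)+\zeta\,dQ_j+\ell\,\varpi_{f_j}+c_j ,
\end{equation}
with $\sg$-invariant forms $\kappa_1,\kappa_2,c_j$. By \eqref{eq:h},
$dh_Q\wedge(a+dQ)=(\wp-\wp(Q))\,a\wedge dQ$. So the derivations commute with each other
exactly when $\kappa_1,\kappa_2$ are closed and
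\[
\big(\kappa_1-\wp(Q_j)a\big)\wedge dQ_j+\kappa_2\wedge\varpi_{f_j}+dc_j=0 .
\]
This proves the first assertion.

Now let $V$ be the bundle of a regular system. Some power of $\sg$ preserves the isomorphism
class of each indecomposable summand of $V$. As $P$ has infinite order, these summands have
degree zero. By Atiyah's classification \cite{Ati}, $V=\bigoplus_LL\otimes V_L$, where the
$L$ are distinct line bundles of degree zero and the $V_L$ are unipotent. This decomposition
is preserved by $\sg$. Each $L$ underlies an equation $\sg(y)=fy$, with $f$ belonging to
some point.

Let $E^\natural\to E$ be the nontrivial $\mathbb G_a$-torsor. It has a fiber coordinate
$\zeta$ over $E\smallsetminus\{O\}$, and $\sg$ acts on it as in \eqref{eq:basic}. Unipotent
bundles become trivial on $E^\natural$, and $\cO(E^\natural)=K$; both facts follow from
\cite{Ati}. So $V_L$ becomes a system with constant coefficients over $F[\zeta]$. Hence the
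given system is trivialized by the Picard-Vessiot ring $T$ of a finite set of equations
\eqref{eq:basic}.

A look at poles shows that $1$ and $h_P$ are linearly independent modulo $(\sg-1)F$. So we
can choose the $f_j$ such that $T=F'[\ell,\zeta,y_1^{\pm1},\dots,y_m^{\pm1}]$, with $F'$
finite \'etale over $F$ and the other generators algebraically independent. The derivations
extend uniquely to $F'$. Under $(\star)$, formulas \eqref{eq:ext} make $T$ a
$(\sg,\De)$-ring, and Lemma~\ref{lem:simple} applies.
\end{proof}

\subsection{Reduction to regular systems}

The next proposition completes the proof of Theorem~\ref{thm:ell}.

\begin{prop}
Let $n=2$. If all regular systems descend, then all systems descend.
\end{prop}

\begin{proof}
Fix a system, and keep the notation of \S\ref{sec:lift}. For all but finitely many
$\beta\in E(K)$, the matrix $A_k$ lies in $GL(\cO_\beta)$ and $\cO_\beta[U_k,U_k^{-1}]$ is a
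$G_k$-torsor over $\cO_\beta$. Fix $\alpha\in E(K)$ and transport these rings by powers of
$\sg$. We find that $\cO_\alpha[\sg^mU_k,\sg^mU_k^{-1}]$ is a $G_k$-torsor over $\cO_\alpha$,
independent of $m$ for $m\gg0$, and likewise for $m\ll0$. The unions over $k$ are two
$G$-torsors $R^+_\alpha$ and $R^-_\alpha$ over $\cO_\alpha$. Both have generic fiber $R$, and
both are preserved by all lifts. Their special fibers have $K$-points.

Suppose first that the maximal ideal of some $\cO_\alpha$ is stable under $\De$. Let $y$ be a
$K$-point of the special fiber of $R_\alpha^+$. The tangent space at $y$ is $\g$, so each
$\p_i$ has a unique lift with $y\circ D_i=\p_i\circ y$. The bracket of these lifts vanishes
at $y$, hence is zero, and the system descends.

From now on, suppose that there is no such point. We shall show that $\fc^f$ comes from a
regular system.

Let $H$ be the identity component of the kernel of $G$ acting on $\fc^f$. It is normal, and
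$G/H$ is of finite type. The restriction to $\mathrm{Lie}(H)$ of any $\omega\in\fc^f$ is
$H$-invariant. Identifying linear forms on $\mathrm{Lie}(H)$ with left-invariant
differentials, we can therefore write it as
\begin{equation}\label{eq:inv}
d_K\chi_0+\sum_jc_j\,d_K\chi_j/\chi_j\qquad(c_j\in K),
\end{equation}
with $\chi_0$ an additive character and the $\chi_j$ multiplicative characters of $H$. Let
$\Lambda$ be the smallest saturated group of multiplicative characters such that
$\Lambda\otimes K$ contains all the elements $\sum\chi_j\otimes c_j$ so obtained. Let
$H'\subset H$ be the common kernel of $\Lambda$ and of the $\chi_0$. Then $H'$ is normal in
$G$, the quotient $G/H'$ is of finite type, and $\fc^f$ is orthogonal to
$\mathrm{Lie}(H')$.

\smallskip
\emph{Step 1: comparison of the two torsors.} Fix $\alpha$ and a uniformizer $\eps$ at
$\alpha$. Choose $\p\in\De$ such that $\p\eps$ is a unit, and a lift $D$ of $\p$. Then $\p$
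raises the order of a pole by exactly one. The Taylor morphism
$f\mapsto\sum(\p^kf)(\alpha)\tau^k/k!$ is an isomorphism from
$\widehat\cO=\widehat\cO_\alpha$ onto $K[[\tau]]$. So, for $K$-points $y^\pm$ of the special
fibers, the formula $r\mapsto\sum y^\pm(D^kr)\tau^k/k!$ defines $\cO_\alpha$-morphisms
$s^\pm:R^\pm_\alpha\to\widehat\cO$ with $s^\pm\circ D=\p\circ s^\pm$. They differ by a point
\[
g:\ K[G]=(R\otimes_FR)^\sg\longrightarrow K((\eps)),\qquad g\circ D=\p\circ g .
\]
Here $D$ acts on $K[G]$ compatibly with the Hopf structure and with the coaction on $\fc$.

The matrix coefficients of $\fc^f$ and of its dual thus span a finite-dimensional $D$-stable
space. Their images under $g$ solve a linear differential system with coefficients in $K$,
so they have no pole. As $K[G/H]$ is finite \'etale over the algebra they generate, it is
$D$-stable, and the image of $g$ in $G/H$ is an $\widehat\cO$-point. Translating $y^-$ by an
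element of $G(K)$, we may assume that this point reduces to $1$ modulo $\eps$. It is
$D$-equivariant, so it is determined by its reduction and equals $1$. Hence
$g\in H(K((\eps)))$.

\smallskip
\emph{Step 2: the image of $g$ in $G/H'$ is an $\widehat\cO$-point.} Let $v$ be the
valuation. To a form \eqref{eq:inv}, attach its polar part
\[
\pi(\omega)=\chi_0(g)+\Big(\sum_jc_j\,v(\chi_j(g))\Big)\log\eps\ \in\
\big(K((\eps))/\widehat\cO\big)\oplus K\log\eps ,
\]
and put $\p\log\eps=\p\eps/\eps$. If $\chi$ is a multiplicative character, then $D\chi/\chi$
is an additive one, and its value at $g$ is $\p\chi(g)/\chi(g)$. It follows that
$\pi\circ D=\p\circ\pi$. Since $\p$ raises orders of poles, the target of $\pi$ has no
nonzero finite-dimensional $\p$-stable subspace. So $\pi(\fc^f)=0$. Thus each $\chi_0(g)$ is
integral. By the minimality of $\Lambda$, we also have $v(\chi(g))=0$ for all
$\chi\in\Lambda$. These characters embed $H/H'$ as a closed subgroup of a product of copies
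of $\mathbb G_a$ and $\mathbb G_m$, and the claim follows.

\smallskip
\emph{Step 3: conclusion.} Let $W$ be a faithful representation of $G/H'$, and let
$M=(R\otimes_KW)^G$ be the corresponding $\sg$-module. By Step 2, its lattices
$(R^\pm_\alpha\otimes W)^G$ coincide for every $\alpha$. They are permuted by $\sg$. For all
but finitely many $\alpha$, the forward or the backward orbit of $\alpha$ avoids the bad
points of a fixed integral model of $M$. So these lattices agree with that model almost
everywhere. They therefore form a vector bundle, and $M$ is regular.

By hypothesis, $M$ descends. So $\p_1$ and $\p_2$ have commuting lifts on the subring
$R'\subset R$ generated by the solutions of $M$ and of its prolongations. The map
$\g\to\mathrm{Lie}\,\mathrm{Gal}(R'/F)$ is surjective, so these extend to lifts on $R$.
Their bracket vanishes on $R^{H'}\subset R'$. It therefore lies in $\mathrm{Lie}(H')$, and is
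orthogonal to $\fc^f$. By Theorem~\ref{thm:two}, the system descends.
\end{proof}

\begin{rmk}
The hypothesis $n=2$ is used only through Theorem~\ref{thm:two}. Whether $(\star)$ implies
descent for non-regular systems when $n\ge3$ is left open.
\end{rmk}

\end{document}
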